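\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Beating divide and conquer for intersection graphs of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the intersection graph of $n$ axis-parallel boxes in $\mathbb{R}^d$ has bounded clique number, then it has an independent set of size $\Omega(n/(\log n)^{2d/3})$, and its chromatic number is $O((\log n)^{2d/3+1})$. In both problems, and even for triangle-free graphs, the best exponent known so far was $d-2$, which comes from divide and conquer.

The exponent $d-2$ is optimal for $d=3$, and it is optimal in every dimension if one asks for a nearly linear dependence on the clique number. Our result shows that for bounded clique number it is too large by a term linear in $d$.
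\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Asplund and Gr\"unbaum \cite{AG60} bounds the chromatic number of an intersection graph of axis-parallel rectangles by a function of its clique number. Burling \cite{B65} showed in 1965 that there is no such bound for boxes in $\mathbb{R}^3$. (All boxes in this paper are closed and axis-parallel.) This leads to the following Ramsey-type question. Suppose that the intersection graph $G$ of $n$ boxes in $\mathbb{R}^d$ contains no triangle, or more generally no $K_r$. How small can its independence number $\alpha(G)$ be, and how large can its chromatic number $\chi(G)$ be?

The standard approach is to halve the family by a hyperplane and recurse, losing a factor of $\log n$ per dimension, see e.g.\ \cite{LMPT94}. With the planar theorem of Chalermsook and Walczak \cite{CW21} as the base case, it shows that if the clique number is at most $\omega$, where $\omega\geq 2$, then
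\begin{equation}\label{eq:old}
\frac{n}{\alpha(G)}\leq \chi(G)=O_d\big(\omega\log\omega\cdot(\log n)^{d-2}\big),
\end{equation}
see \cite{T22}. This has remained the best known bound even for $\omega=2$, see \cite{T26}.

There are three reasons to suspect that $d-2$ is the right exponent. First, Tomon \cite{T22} constructed families with $\omega=O(\frac{\log n}{\log\log n})$ for which \eqref{eq:old} is sharp up to a power of $\log\log n$, in every dimension. Second, Tomon \cite{T26} recently found triangle-free families in $\mathbb{R}^3$ with $\alpha(G)=O(n\frac{\log\log n}{\log n})$, so the exponent is correct for $d=3$ and $\omega=2$. Third, the same exponent appears in the corresponding Tur\'an problem. Tomon and Zakharov \cite{TZ21}, and independently Basit et al.\ \cite{BCSTT21}, proved that $K_{t,t}$-free intersection graphs of boxes have polylogarithmic average degree. This average degree can be $\Omega((\frac{\log n}{\log\log n})^{d-2})$ already for $t=2$: take Chazelle's configuration of points and boxes in $\mathbb{R}^{d-1}$ (see \cite{C90,CH23}), and lift it to $\mathbb{R}^d$ as in \cite{TZ21}. Thus a bound on the average degree cannot improve the exponent in \eqref{eq:old}, even for $K_{2,2}$-free graphs.

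We show that the exponent $d-2$ is nevertheless far from the truth. Let
$$\gamma_d=\frac{2d(d-1)}{3d-1}<\frac{2d}{3}.$$

\begin{theorem}\label{thm:main}
For every $d\geq 3$ and $\varepsilon>0$ there exists $c=c(d,\varepsilon)>0$ with the following property. If $G$ is the intersection graph of $n\geq 2$ boxes in $\mathbb{R}^d$, and $G$ has clique number at most $\omega$, then
$$\alpha(G)\geq \frac{cn}{\omega^{3^d+1}(\log n)^{\gamma_d+\varepsilon}}.$$
\end{theorem}

For bounded $\omega$, this improves on \eqref{eq:old} in every dimension $d\geq 5$, and the gain in the exponent is more than $d/3-2$. We get the following bounds for the Ramsey number and the chromatic number. The second one is new for every $d\geq 8$.

\begin{corollary}\label{cor:main}
For every $d,r\geq 3$ and $\varepsilon>0$ there exists $C=C(d,r,\varepsilon)$ such that for all $n,t\geq 2$,
\begin{enumerate}
\item[(a)] every family of more than $Ct(\log t)^{\gamma_d+\varepsilon}$ boxes in $\mathbb{R}^d$ has $r$ pairwise intersecting or $t$ pairwise disjoint members;
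\item[(b)] every $K_r$-free intersection graph of $n$ boxes in $\mathbb{R}^d$ has chromatic number at most $C(\log n)^{\gamma_d+1+\varepsilon}$.
\end{enumerate}
\end{corollary}

The exponent in Theorem \ref{thm:main} is optimal up to a factor of $4+o(1)$ as $d\to\infty$. Indeed, for $d=6h-3$, Tomon \cite{T26} constructed triangle-free intersection graphs of $n$ boxes in $\mathbb{R}^d$ with independence number $n(\log n)^{-h+o(1)}$. We do not determine the exact exponent, and our argument gives nothing new for $d=4$.

Let us outline the proof. Divide and conquer assigns to each box one of $k\approx\log n$ heights in each coordinate, and then fixes the heights. We ask instead by how many levels the smallest dyadic cell around a box can be enlarged before it captures many more boxes. Suppose that the answer is $\rho_i$ levels in coordinate $i$. Then it is enough to fix the $i$-th height up to an error of $\rho_i$, which costs a factor of $k/\rho_i$. Our main point is that there is a second way to find an independent set, which costs only about $\rho_i^2$ in coordinate $i$. The reason is that if a box has neighbors of too many different heights, then the cell of one of these neighbors can be enlarged further. The two costs are equal when $\rho_i=k^{1/3}$.

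\section{Dyadic cells, crossings and forbidden heights}

Logarithms are in base $2$. Fix $d$ and $\varepsilon$, and let $m=\lceil d(2d+2)/\varepsilon\rceil$. The constants in the $O(.)$ and $\Omega(.)$ notation depend only on $d$ and $\varepsilon$. Consider a family of $n\geq 2$ boxes in $\mathbb{R}^d$ whose intersection graph $G$ has clique number at most $\omega$. Let $s$ be the smallest integer such that $s>d$ and $s^m\geq\log(2n)$, and set $k=s^m$. Then $k=O(\log n)$.

We write a box as $v=v_1\times\dots\times v_d$. After enlarging the boxes slightly and replacing endpoints by their ranks, we may assume that in each coordinate the $2n$ endpoints are the numbers $\frac12,\frac32,\dots,2n-\frac12$, each used once.

A \emph{dyadic interval of height $h$} is an interval $[a2^h,(a+1)2^h]$, where $a,h\geq 0$ are integers. Let $I_i(v)$ be the smallest dyadic interval containing $v_i$, let $h_i(v)\in[k]$ be its height, and let $h(v)=(h_1(v),\dots,h_d(v))$. We use two simple facts throughout.
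\begin{itemize}
\item The interval $v_i$ lies in the interior of $I_i(v)$ and contains the midpoint of $I_i(v)$.
\item If $u_i$ and $v_i$ intersect, then one of $I_i(u)$ and $I_i(v)$ contains the other.
\end{itemize}
A \emph{cell} is a product $Q=Q_1\times\dots\times Q_d$ of dyadic intervals, and its \emph{height} is the vector of the heights of its sides. Vectors are compared coordinatewise, $x\wedge y$ and $x\vee y$ denote the coordinatewise minimum and maximum, and $e_i$ is the $i$-th unit vector. For an integer vector $x\geq h(v)$, let $v[x]$ be the unique cell of height $x$ containing $v$. We call $v[h(v)]$ the \emph{hull} of $v$.

For very small subfamilies, we will use the crudest form of divide and conquer.

\begin{claim}\label{crude}
Among any $N$ of our boxes, at least $N/(\omega(\log 4N)^d)$ are pairwise disjoint.
\end{claim}

\begin{proof}
Normalize these $N$ boxes on their own as above. They have at most $(\log 4N)^d$ different height vectors. Two boxes with the same height vector intersect if and only if they have the same hull, so the boxes with a given height vector induce a disjoint union of cliques.
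\end{proof}

Say that two distinct boxes $u$ and $v$ \emph{cross} if for every $i\in[d]$ we have $u_i\subset v_i$, or $v_i\subset u_i$, or $I_i(u)=I_i(v)$. Crossings can be removed with the help of partial orders. This idea goes back to \cite{AG60}, see also \cite{DY26} for intersection patterns in higher dimensions.

\begin{claim}\label{crossing}
There is a subfamily $\cB$ of at least $n/\omega^{3^d}$ boxes, no two of which cross.
\end{claim}

\begin{proof}
Let $(S,T,C)$ be an ordered partition of $[d]$, where empty parts are allowed. If $C\neq[d]$, write $u\succ v$ for distinct $u,v$ if $u_i\supset v_i$ for $i\in S$, $u_i\subset v_i$ for $i\in T$, and $I_i(u)=I_i(v)$ for $i\in C$. If $C=[d]$, let $\succ$ order each class of boxes with a common hull linearly. Each of these $3^d$ relations is a partial order whose chains are cliques, so it splits the family into at most $\omega$ antichains. Every crossing pair is comparable in one of the orders. Hence we can take the largest class of the common refinement of the $3^d$ partitions.
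\end{proof}

Fix such a family $\cB$, and note that its members have distinct hulls. For a cell $Q$, let $\mu(Q)$ be the number of members of $\cB$ contained in $Q$. For $v\in\cB$ and $x\geq h(v)$, define
$$F_v(x)=\log\mu(v[x]).$$
This is a nondecreasing function of $x$.

Next, we attach a short list of numbers to every cell $R$ and every $i\in[d]$. Choose an ordered partition $(S,T,C)$ of $[d]$ with $i\in S$, and for each $j\in S$ a dyadic interval $J_j\supset R_j$ whose height is in $[k]$. These choices define the \emph{cluster} of all $w\in\cB$ such that
\begin{equation}\label{eq:cluster}
I_j(w)=J_j\ \text{ for } j\in S,\qquad w_j\subset R_j\ \text{ for } j\in T,\qquad I_j(w)=R_j\ \text{ for } j\in C.
\end{equation}
Choose also an endpoint $q_j$ of $R_j$ for each $j\in S\setminus\{i\}$. Take the union of the intervals $w_i$ over those members $w$ of the cluster for which $q_j\in w_j$ for all $j\in S\setminus\{i\}$. These intervals all contain the midpoint of $J_i$, so their union is empty or an interval. In the latter case, we call its two endpoints \emph{$i$-marks} of $R$. Counting the choices, we see that $R$ has at most $3^dk^d2^d=(6k)^d$ $i$-marks. No mark is an integer, so each mark lies in exactly one dyadic interval of any given height.

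Let $E=8d\log k$. Say that $v\in\cB$ is \emph{typical} if the following hold for all $x,y\in[2k]^d$ with $x,y\geq h(v)$.
\begin{enumerate}
\item[(i)] $F_v(x)+F_v(y)\leq F_v(x\wedge y)+F_v(x\vee y)+E$.
\item[(ii)] If $x\leq y$, then $F_v(y)-F_v(x)\leq\|y-x\|_1+E$.
\item[(iii)] If $y-x$ is a positive multiple of $e_i$, and the $i$-th side of $v[x]$ contains an $i$-mark of $v[y]$, then $F_v(y)-F_v(x)\leq E$.
\end{enumerate}
Property (i) is a pointwise form of the submodularity of entropy.

\begin{claim}\label{typical}
At least half of the members of $\cB$ are typical.
\end{claim}

\begin{proof}
Fix $x$ and $y$. A box lies in at most one cell of any given height. So the sum of $\mu(Q)$ over the cells $Q$ of a given height is at most $|\cB|$, and the sum over those contained in a cell $R$ is at most $\mu(R)$.

Suppose that $v$ violates (i), and let $Q'=v[x]$, $Q''=v[y]$ and $R=v[x\vee y]$. Then $v$ lies in the cell $Q'\cap Q''=v[x\wedge y]$, and
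$$\mu(Q'\cap Q'')<2^{-E}\,\frac{\mu(Q')\mu(Q'')}{\mu(R)}.$$
Summing first over $Q',Q''\subset R$ and then over $R$, we see that at most $2^{-E}|\cB|$ boxes violate (i).

A cell $R$ of height $y\geq x$ contains $2^{\|y-x\|_1}$ cells of height $x$. A box in $R$ violating (ii) lies in one of them, say $Q$, with $\mu(Q)<2^{-\|y-x\|_1-E}\mu(R)$. Hence at most $2^{-E}|\cB|$ boxes violate (ii). Similarly, a box in $R$ violating (iii) lies in one of at most $(6k)^d$ cells $Q$, each with $\mu(Q)<2^{-E}\mu(R)$. Hence at most $(6k)^d2^{-E}|\cB|$ boxes violate (iii).

As $k\geq 4$, the proportion of boxes that are not typical is at most $(2k)^{2d}(2+(6k)^d)k^{-8d}<\frac12$.
\end{proof}

We will use (i) in the following form. Let $v$ be typical, let $h(v)\leq x\leq y$ and $z\geq 0$ with $y+z\in[2k]^d$, and suppose that $x$ and $y$ agree on the support of $z$. Applying (i) to $x+z$ and $y$ gives
\begin{equation}\label{eq:mono}
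F_v(x+z)-F_v(x)\leq F_v(y+z)-F_v(y)+E.
\end{equation}

Now we define how far a hull can be enlarged. List the elements of $\{1,s,\dots,s^m\}^d$ as $\rho^{(1)},\rho^{(2)},\dots$ in nonincreasing order of
$$\Phi(\rho)=\sum_{i=1}^d\frac1{\rho_i}.$$
Say that $\rho^{(\ell)}$ is \emph{admissible} for a typical box $v$ if
$$F_v(h(v)+\rho^{(\ell)})-F_v(h(v))\leq 4\ell E.$$
The first vector $\rho^{(1)}=(1,\dots,1)$ is admissible by (ii). The last admissible vector in the list is the \emph{radius} of $v$.

Let $(u,v)$ be an ordered pair of distinct intersecting members of $\cB$. Its \emph{type} records for each $i\in[d]$ the sign of $h_i(u)-h_i(v)$ and, if this sign is nonzero, the largest power $\lambda_i$ of $s$ not exceeding $|h_i(u)-h_i(v)|$. There are at most $(2m+1)^d$ types. The \emph{profile} of $u$ is the set of types of the pairs $(u,v)$, where $v$ runs over the neighbors of $u$ in $\cB$.

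There are $O(1)$ radii and $O(1)$ profiles. Therefore, we can fix a family $\cA\subset\cB$ of typical boxes with a common profile and a common radius $\rho$ such that
\begin{equation}\label{eq:size}
|\cA|=\Omega\big(n/\omega^{3^d}\big).
\end{equation}
We construct two independent sets in $\cA$. The first one is large when $\rho$ is large.

\begin{claim}\label{first}
For every $j\in[d]$, we have
$$\alpha(G)=\Omega\bigg(\frac{|\cA|}{\omega(\log k)^d}\prod_{i\neq j}\frac{\rho_i}{k}\bigg).$$
\end{claim}

\begin{proof}
Say $j=d$. For $i<d$, round $h_i(v)$ up to a multiple $x_i$ of $\rho_i$. There are $k/\rho_i$ possible values of $x_i$. Keep only the members of $\cA$ that give the most popular vector $(x_1,\dots,x_{d-1})$. Divide them into groups, where two boxes are in the same group if for each $i<d$ their $i$-th sides lie in the same dyadic interval of height $x_i$. Boxes in different groups are disjoint, so it is enough to find $\Omega(|\mathcal{G}|/(\omega(\log k)^d))$ pairwise disjoint boxes in each group $\mathcal{G}$.

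Let $L=2^{4(m+1)^dE}$ and $M=k^dL$, so $M=k^{O(1)}$. We claim that for each dyadic interval $I$, at most $M$ boxes $v\in\mathcal{G}$ have $I_d(v)=I$. Indeed, let $R$ be the product of $I$ and the $d-1$ intervals defining $\mathcal{G}$. Each such $v$ satisfies $v[h(v)]\subset R\subset v[h(v)+\rho]$. As $\rho$ is admissible, we get $\mu(v[h(v)])\geq\mu(R)/L$. The hulls are distinct, so there are at most $L$ such boxes with any given height vector, which proves the assertion.

It follows that there are at most $kM|\mathcal{G}|$ pairs $(u,v)\in\mathcal{G}^2$ with $I_d(u)\subset I_d(v)$. Hence, for at least half of the boxes $v\in\mathcal{G}$ there are at most $2kM$ such boxes $u$. Keep only these boxes $v$. The maximal ones among their intervals $I_d(v)$ split them into parts of size at most $2kM$, and boxes in different parts are disjoint. We finish by applying Claim \ref{crude} to each part.
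\end{proof}

Let us turn to the second independent set. For distinct intersecting boxes $u,v\in\cA$, write
\begin{equation}\label{eq:STC}
S=\{i:h_i(u)>h_i(v)\},\qquad T=\{i:h_i(u)<h_i(v)\},\qquad C=\{i:h_i(u)=h_i(v)\}.
\end{equation}
Then $I_i(u)\supset I_i(v)$ for $i\in S$, $I_i(u)\subset I_i(v)$ for $i\in T$, and $I_i(u)=I_i(v)$ for $i\in C$. Since $u$ and $v$ have distinct hulls, $C\neq[d]$. Say that $v$ \emph{owns} the edge $uv$ if there is no $w\in\cB$ such that
\begin{equation}\label{eq:own}
w_i\supset I_i(u)\ \text{ for } i\in S,\qquad w_i\subset I_i(v)\ \text{ for } i\in T,\qquad I_i(w)=I_i(v)\ \text{ for } i\in C.
\end{equation}

\begin{claim}\label{owner}
Every edge of $G[\cA]$ is owned by one of its endpoints.
\end{claim}

\begin{proof}
Suppose that neither $u$ nor $v$ owns $uv$. Then some $w\in\cB$ satisfies \eqref{eq:own}. Also, some $w'\in\cB$ satisfies $w'_i\subset I_i(u)$ for $i\in S$, $w'_i\supset I_i(v)$ for $i\in T$, and $I_i(w')=I_i(v)$ for $i\in C$. Thus $w_i\supsetneq w'_i$ for $i\in S$, $w_i\subsetneq w'_i$ for $i\in T$, and $I_i(w)=I_i(w')$ for $i\in C$. So $w$ and $w'$ are distinct and cross, a contradiction.
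\end{proof}

The next claim is the geometric heart of the proof. Given an edge owned by $v$, it finds a whole range of cells around $v$, each of which can be stretched in some direction without capturing many more boxes.

\begin{claim}\label{boundary}
Suppose that $v$ owns the edge $uv$ of $G[\cA]$. Let $S,T,C$ be as in \eqref{eq:STC}, and let the numbers $\lambda_j$ be given by the type of $(u,v)$. Let $x$ be an integer vector with
$$h_j(u)\leq x_j<h_j(u)+\lambda_j\ \text{ for } j\in S,\qquad x_j=h_j(v)\ \text{ for } j\notin S.$$
Then there exists $i\in S$ such that $F_v(x+re_i)-F_v(x)\leq E$ for all $1\leq r\leq h_i(u)+\lambda_i-x_i$.
\end{claim}

\begin{proof}
As $u$ and $v$ have the same profile, $u$ has a neighbor $u^*\in\cB$ such that $(u,u^*)$ has the same type as $(v,u)$. Let $Q=v[x]$, and let $J_j=I_j(u^*)$ for $j\in S$. For $j\in S$ we have $h_j(u^*)\geq h_j(u)+\lambda_j$, and so
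$$I_j(u)\subset Q_j\subsetneq J_j.$$
For $j\in T$ we have $u^*_j\subset I_j(u)\subset I_j(v)=Q_j$, and for $j\in C$ we have $I_j(u^*)=I_j(v)=Q_j$. Thus $u^*$ belongs to the cluster defined by \eqref{eq:cluster} with $R=Q$. Let $U\subset\mathbb{R}^S$ be the union of the projections of the members of this cluster.

For $j\in S$, the interval $Q_j$ lies in one half of $J_j$. Call its endpoint closer to the midpoint of $J_j$ \emph{near}, and the other endpoint \emph{far}. The interval $u^*_j$ contains the midpoint of $J_j$ and meets $u_j\subset Q_j$, so it contains the near endpoint. Hence the corner of $\prod_{j\in S}Q_j$ formed by the near endpoints is in $U$. The corner formed by the far endpoints is not in $U$. Indeed, if the projection of a member $w$ of the cluster contained it, then $w_j\supset Q_j\supset I_j(u)$ for all $j\in S$, and $w$ would satisfy \eqref{eq:own}.

Therefore, there are two corners that differ in a single coordinate $i\in S$, exactly one of which is in $U$. The line through them meets $U$ in an interval, and one endpoint of this interval has its $i$-th coordinate in $Q_i$. Now let $R=v[x+re_i]$ with $r$ in the given range. Then $R_i\subset J_i$, and $R_j=Q_j$ for $j\neq i$, so the number just found is an $i$-mark of $R$. We are done by (iii).
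\end{proof}

A box may have neighbors of very many different heights. However, the following theorem shows that a short list of forbidden heights for each box accounts for all edges.

\begin{theorem}\label{lists}
There are sets $H_i(v)\subset[k]\setminus\{h_i(v)\}$ for $v\in\cA$ and $i\in[d]$ such that
$$|H_i(v)|=O(s^{2d+2}\rho_i^2),$$
and for every edge $uv$ of $G[\cA]$ there exists $i\in[d]$ with $h_i(u)\in H_i(v)$ or $h_i(v)\in H_i(u)$.
\end{theorem}

\begin{proof}
First, put into $H_i(v)$ every $h\in[k]$ with $0<|h-h_i(v)|<s^2\rho_i$. Call an edge $uv$ \emph{long} if it is not yet accounted for. For a long edge, $\lambda_j\geq s^2\rho_j$ whenever $h_j(u)\neq h_j(v)$.

Fix $v\in\cA$. For each long edge $uv$ owned by $v$, we will select a coordinate $i$ with $h_i(u)>h_i(v)$, and add $h_i(u)$ to $H_i(v)$. By Claim \ref{owner}, this accounts for all edges. The task is to make the selection so that few distinct heights are added. Write $W_j=(s-1)\rho_j$ for $j\in[d]$.

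\medskip\noindent\emph{Selecting the coordinate.}
Let $uv$ be a long edge owned by $v$, with $S,T,C$ as in \eqref{eq:STC}. Define vectors $p\leq b$ as follows. For $j\notin S$, let $p_j=b_j=h_j(v)$. For $j\in S$, let $p_j=h_j(u)+\rho_j$, and get $b_j$ by rounding $p_j$ up to a multiple of $\lambda_j/s$. Then for $j\in S$,
\begin{equation}\label{eq:room}
b_j+W_j<h_j(u)+s\rho_j+\lambda_j/s<h_j(u)+\lambda_j\leq 2k.
\end{equation}
In particular, $h_j(v)<b_j<h_j(v)+(s+1)\lambda_j$, so there are $O(s^2)$ choices for $b_j$ once $\lambda_j$ is known. Thus, as $u$ varies, only $O(s^{2d})$ vectors $b$ occur. Note that $b$ determines $S$.

For each such $b$, define a walk in $\mathbb{Z}^d$ starting at $b$. When the walk is at $x$, take the smallest $i\in S$ such that $x_i>h_i(v)$ and
\begin{equation}\label{eq:flat}
F_v(x+W_ie_i)-F_v(x)\leq E,
\end{equation}
and step from $x$ to $x-e_i$. If there is no such $i$, stop. This walk depends only on $v$ and $b$, and not otherwise on $u$.

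By Claim \ref{boundary} and \eqref{eq:room}, the walk cannot stop at a point $x$ with $p\leq x\leq b$. So it eventually leaves this region. That is, it makes a step from some $x$ to $x-e_i$, where
\begin{equation}\label{eq:exit}
x\geq p\qquad\text{and}\qquad x_i=p_i=h_i(u)+\rho_i.
\end{equation}
We select this $i$, and call $x$ the \emph{exit point} of $u$.

From now on, fix $b$, $C$ and $i$, and consider only the boxes $u$ giving these data. The exit point determines $h_i(u)$. Hence it remains to show that there are $O(s^2\rho_i^2)$ distinct exit points.

\medskip\noindent\emph{A potential that jumps at every exit point.}
Define the vector $z$ by $z_j=\min\{\rho_j,s\rho_i\}$ for $j\in C$, and $z_j=0$ otherwise. Let
$$\varphi(x)=F_v(x+z)-F_v(x).$$
We show that every exit point $x$ satisfies
\begin{equation}\label{eq:jump}
\varphi(x+W_ie_i)\geq\varphi(x)+2E.
\end{equation}
Suppose that this fails for the exit point $x$ of $u$. Together with \eqref{eq:flat}, this gives
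$$F_v(x+z+W_ie_i)-F_v(x+z)\leq 3E.$$
As $u$ and $v$ intersect and $x\geq h(u)\vee h(v)$, we have $u[x]=v[x]$. So the same inequality holds with $F_u$ in place of $F_v$.

Define $\sigma\leq\rho$ by $\sigma_j=z_j$ for $j\in C$, and $\sigma_j=\rho_j$ otherwise. Then $h(u)+\sigma\leq x+z$. This holds in $S$ by \eqref{eq:exit}, in $T$ because the edge is long, and in $C$ with equality. By \eqref{eq:exit}, we also have equality in coordinate $i$. Therefore, we can apply \eqref{eq:mono} to $u$ with increment $W_ie_i$. Writing $\rho'=\sigma+W_ie_i$, we get
\begin{equation}\label{eq:better}
F_u(h(u)+\rho')\leq F_u(h(u)+\sigma)+4E\leq F_u(h(u)+\rho)+4E.
\end{equation}
Here $\rho'_i=s\rho_i\leq\lambda_i\leq k$, and each other coordinate $\rho'_j$ is either $\rho_j$ or $s\rho_i$. So $\rho'\in\{1,s,\dots,s^m\}^d$, and
$$\Phi(\rho')-\Phi(\rho)\leq\frac{d-1}{s\rho_i}-\frac{s-1}{s\rho_i}<0.$$
Thus $\rho'$ comes after $\rho$ in our list, and then \eqref{eq:better} shows that $\rho'$ is admissible for $u$. This is impossible, as $\rho$ is the radius of $u$. We have proved \eqref{eq:jump}.

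\medskip\noindent\emph{Counting the exit points.}
The exit points lie on a single monotone walk, which leaves each of them in direction $-e_i$. So they form a chain, and their $i$-th coordinates are distinct. Let $x^1\leq\dots\leq x^q$ be those whose $i$-th coordinate is in a given residue class modulo $W_i$. Then $x^{\ell}+W_ie_i\leq x^{\ell+1}$ for $\ell<q$, and these two vectors agree on $C$. By \eqref{eq:mono} and \eqref{eq:jump},
$$\varphi(x^{\ell+1})\geq\varphi(x^{\ell}+W_ie_i)-E\geq\varphi(x^{\ell})+E.$$
On the other hand, (ii) gives $0\leq\varphi(x^\ell)\leq ds\rho_i+E$ for every $\ell$. Hence $q\leq ds\rho_i+2$, and the number of exit points is at most $W_i(ds\rho_i+2)=O(s^2\rho_i^2)$.
\end{proof}

We turn the lists into an independent set by a random choice of heights. This is in the spirit of the bound on the fractional chromatic number in terms of the local chromatic number in \cite{KPS05}.

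\begin{claim}\label{second}
We have
$$\alpha(G)=\Omega\bigg(\frac{|\cA|}{k^{\varepsilon}}\prod_{i=1}^d\frac{1}{\rho_i^{2}}\bigg).$$
\end{claim}

\begin{proof}
Choose $D_i=O(s^{2d+2}\rho_i^2)$ such that $D_i\geq 1$ and $|H_i(v)|\leq D_i$ for all $v\in\cA$. For $i\in[d]$, put each element of $[k]$ into a set $Z_i$ with probability $1/(2dD_i)$, all choices being independent. Keep $v\in\cA$ if $h_i(v)\in Z_i$ and $H_i(v)\cap Z_i=\emptyset$ for every $i$. By Theorem \ref{lists}, the boxes we keep are pairwise disjoint. By the union bound, all $d$ sets $H_i(v)\cap Z_i$ are empty with probability at least $\frac12$. As $h_i(v)\notin H_i(v)$, it follows that $v$ is kept with probability at least $\frac12\prod_{i=1}^d(2dD_i)^{-1}$. Taking expectations and using $s^{d(2d+2)}\leq k^{\varepsilon}$ finishes the proof.
\end{proof}

It remains to take the better of the two independent sets.

\begin{proof}[Proof of Theorem \ref{thm:main}]
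Let $P=\rho_1\cdots\rho_d$. If $P\leq k^{\gamma_d/2}$, then Claim \ref{second} gives $\alpha(G)=\Omega(|\cA|k^{-\gamma_d-\varepsilon})$. Otherwise, choose $j$ for which $\rho_j$ is the smallest. Then
$$\prod_{i\neq j}\frac{\rho_i}{k}\geq\frac{P^{(d-1)/d}}{k^{d-1}}\geq k^{\frac{(d-1)^2}{3d-1}-(d-1)}=k^{-\gamma_d},$$
and Claim \ref{first} gives $\alpha(G)=\Omega(|\cA|k^{-\gamma_d-\varepsilon}/\omega)$. In both cases, the theorem follows from \eqref{eq:size} and $k=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In this proof, the constants may also depend on $r$. Let $G$ be a $K_r$-free intersection graph of $n$ boxes in $\mathbb{R}^d$. If $\alpha(G)<t$, then Theorem \ref{thm:main} gives $n=O(t(\log n)^{\gamma_d+\varepsilon})$. In particular $\log n=O(\log t)$, and (a) follows.

By Theorem \ref{thm:main}, there is $K=O((\log n)^{\gamma_d+\varepsilon})$ such that every induced subgraph of $G$ has an independent set containing at least a $1/K$ proportion of its vertices. Removing such sets one after the other exhausts $G$ in $O(K\log n)$ rounds, which proves (b).
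\end{proof}

\end{document}
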